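\documentclass[oneside]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}{Observation}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\St}{St}

\begin{document}

\title[Globalization for polyhedral Finsler spaces]
{A short proof of the globalization theorem \\ for polyhedral Finsler spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Burago and Ivanov proved that if shortest paths in a simply connected
Finsler PL space are locally unique, then geodesics are globally unique.
We give a simpler proof. A telescoping sum of first variations shows that
geodesics are local minima of length. An elementary lemma on self-maps of
compact connected spaces then places any two geodesics with the same
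endpoints in a connected family, along which the initial direction cannot
change. No convergence of a curve shortening process is needed.
\end{abstract}

\maketitle

\section{Preliminaries and discussion}

This note concerns an analog of the Cartan--Hadamard theorem for spaces
assembled from pieces of normed spaces. The result is due to Burago and
Ivanov \cite[Theorem 1.2]{BI}, and our aim is to simplify its proof.

The setting is that of \cite{BI}. A \textit{Finsler PL space} $X$ is a
complex of convex polyhedral sets, called \textit{faces}, each lying in a
finite-dimensional normed space. The norms are strictly convex and $C^1$ away
from the origin, the gluing maps are affine isometries between faces, and
each point lies in finitely many faces. The space carries the resulting length
metric~$d$. A \textit{geodesic} is a constant speed curve which is locally a
shortest path.

\begin{definition}
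The space $X$ is \textit{non-focusing} if it is covered by open sets $U$ such
that for all $x,y\in U$ there is exactly one shortest path in $X$ from $x$
to~$y$.
\end{definition}

\begin{theorem}[Burago--Ivanov]
\label{glob}
Let $X$ be a complete, simply connected, non-focusing Finsler PL space.
Then any two points of $X$ are joined by exactly one geodesic.
\end{theorem}

Completeness is tacit in \cite{BI}, where the theorem is deduced from a
statement about proper spaces. The following example, which is not used later,
shows that it is needed even for uniqueness.

\begin{observation}
An incomplete, simply connected, non-focusing Finsler PL space may contain two
geodesics with the same endpoints.
\end{observation}

\begin{proof}
Remove from Euclidean $\R^3$ the open octant $(0,\infty)^3$ and the origin.
What remains is an open subset of a polyhedron, so it has a locally finite
linear triangulation. It deformation retracts radially onto a disc. In its
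length metric it is locally isometric to the CAT(0) space $S\times\R$, where
$S$ is a plane sector of angle $3\pi/2$, so it is non-focusing. The points
$(1,1,0)$ and $(0,0,1)$ are joined by two geodesics with two edges each, one
through $(\frac12,0,0)$ and the other through $(0,\frac12,0)$.
\end{proof}

The usual metric versions of the Cartan--Hadamard theorem
\cite{AB,BH,Miesch} rest on local convexity of the distance. Haettel, Hoda and
Petyt \cite{HHP} obtain such convexity for normed complexes under an
additional hypothesis on pairs of adjacent cells. In a general non-focusing
space it fails \cite[Observation 1]{BI}, and the only earlier proof of
Theorem~\ref{glob} that we know is the original one.

That proof has two parts. The first shows that a geodesic is a \emph{strict}
local minimum of length. Nearby curves are cut by orthogonal slices, and the
pieces are compared in tangent cones, using rays that go to infinity. The
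second part introduces a midpoint shortening map on polygons, proves that its
iterates converge, proves that the limit depends continuously on the polygon,
and applies the limit map to a homotopy.

We keep this division, but each part has less to do. In the second part we
never follow an individual polygon. We intersect the iterated images of a
connected set of polygons and look at a point of maximal energy in the
intersection (Lemma~\ref{l-continuum}). This replaces both the convergence and
the continuity arguments, and it does not require the minima to be strict. So
in the first part we need only a non-strict inequality, with its equality case
on the first edge. It is a sum of first variations at the vertices and
involves no slices, cones or asymptotics.

Several ingredients are borrowed. Lemma~\ref{l-radial} and the use of the
discrete energy come from \cite{BI}, and Lemma~\ref{l-vertex} is a first
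variation form of \cite[Lemma 2.5]{BI}. Curve shortening goes back to Birkhoff
\cite{Birkhoff}. Ballmann \cite{Ballmann} used it to prove a metric
Cartan--Hadamard theorem, and Papasoglu and Swenson \cite{PS} used it in
locally uniquely geodesic spaces; for the relaxation of vertices to midpoints
compare \cite{JT}. Lemma~\ref{l-continuum} is a mountain pass principle in the
spirit of \cite{PucciSerrin}, proved with the global attractor familiar from
gradient dynamical systems \cite{Hale}. We use none of these results without
proof. Besides elementary topology and the Arzel\`a--Ascoli theorem, we rely
only on the Hopf--Rinow theorem \cite[I.3.7]{BH}: in a complete, locally
compact length space, closed balls are compact and any two points are joined
by a shortest path.

\medskip

Section~\ref{minimality} shows that geodesics are local minima of length
(Theorem~\ref{t-minimum}). Section~\ref{uniqueness} shows that geodesics with
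common endpoints start in the same direction (Theorem~\ref{t-direction}),
which gives Theorem~\ref{glob} at once.

\section{Local minimality of geodesics}
\label{minimality}

From now on $X$ is a complete non-focusing Finsler PL space. By a
\textit{segment} we mean an affine segment in a face, and by a \textit{broken
line} a finite concatenation of segments. Two broken lines \textit{start in
the same direction} if they begin with a common nondegenerate segment.

The \textit{star} $\St(o)$ of a point $o$ is the set of all $x\in X$ such that
every face containing $x$ also contains~$o$. For $x\in\St(o)$, the segment
$[o,x]$, the number $\|x-o\|$ and the points $o+\lambda(x-o)$,
$0\le\lambda\le1$, are defined in the smallest face containing~$x$. They are
therefore the same in all faces containing~$x$.

\begin{lemma}
\label{l-radial}
Each $o\in X$ is the center of an open ball $B_o\subset\St(o)$ such that, for
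every $x\in B_o$, we have $d(o,x)=\|x-o\|$ and $[o,x]$ is the only shortest
path from $o$ to~$x$.
\end{lemma}

\begin{proof}
Take $r>0$ so small that, in each face containing $o$, the subfaces not
containing $o$ are at norm distance greater than $r$ from~$o$. The function
equal to $\min\{r,\|x-o\|\}$ on $\St(o)$ and to $r$ elsewhere is 1-Lipschitz
on every face, hence on~$X$. So $d(o,x)<r$ implies that $x\in\St(o)$ and
$d(o,x)=\|x-o\|$, and then $[o,x]$ is a shortest path. Since $X$ is
non-focusing, it is the only one if $r$ is small enough.
\end{proof}

The lemma shows that $X$ is locally compact, so the Hopf--Rinow theorem
applies. It shows that stars are open, since $x\in\St(o)$ implies
$B_x\subset\St(x)\subset\St(o)$. Finally, by compactness of the parameter
interval, it shows that the length of a segment is its norm length and that
every geodesic is a broken line.

\begin{theorem}
\label{t-minimum}
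Let $\gamma\colon[0,1]\to X$ be a nonconstant geodesic from $p$ to~$q$. If a
broken line $\sigma\colon[0,1]\to X$ from $p$ to $q$ is sufficiently close to
$\gamma$ in the uniform metric, then $\len(\sigma)\ge\len(\gamma)$. If
equality holds, then $\sigma$ and $\gamma$ start in the same direction.
\end{theorem}

\begin{proof}
Let $p_i=\gamma(t_i)$, where $0=t_0<\dots<t_k=1$, be the vertices of~$\gamma$.
Adding a vertex if necessary, assume that $k\ge2$. Choose
$s_i\in(t_{i-1},t_i)$ for $i=1,\dots,k$ so that
$\gamma(s_1)\in B_p\setminus\{p\}$ and $\gamma(s_k)\in B_q$. A face containing
an interior point of a segment contains the whole segment, so
$\gamma([s_i,s_{i+1}])\subset\St(p_i)$. Put $x_i=\sigma(s_i)$. If $\sigma$ is
close enough to $\gamma$, then
$$
 \sigma([s_i,s_{i+1}])\subset\St(p_i),\qquad x_i\in\St(\gamma(s_i)),\qquad
 x_1\in B_p\setminus\{p\},\qquad x_k\in B_q .
$$

Pick a face $F_i$ containing~$x_i$. It contains $\gamma(s_i)$, and hence the
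$i$-th edge of~$\gamma$. Let $\xi_i$ be the derivative of the norm of $F_i$ at
the vector $p_i-p_{i-1}$. This is a linear function satisfying
$\xi_i(v)\le\|v\|$. By strict convexity, equality holds exactly when $v$ is a
nonnegative multiple of $p_i-p_{i-1}$.

\begin{lemma}
\label{l-vertex}
For $1\le i\le k-1$,
$$
 \len(\sigma|_{[s_i,s_{i+1}]})\ge \xi_i(p_i-x_i)+\xi_{i+1}(x_{i+1}-p_i).
$$
\end{lemma}

\begin{proof}
Write $o=p_i$ and $\ell=\len(\sigma|_{[s_i,s_{i+1}]})$. Take points $a$ and
$b$ inside the $i$-th and $(i+1)$-th edges of $\gamma$, so close to $o$ that
the part of $\gamma$ between them is a shortest path. Every edge of
$\sigma|_{[s_i,s_{i+1}]}$ lies in a face containing~$o$. Hence for
$0\le\lambda\le1$ the homothety $x\mapsto o+\lambda(x-o)$ takes this broken
line to one of length $\lambda\ell$. Join the ends of the new broken line to
$a$ and $b$ by segments in $F_i$ and $F_{i+1}$. This gives a path from $a$ to
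$b$, so
$$
 \|o-a+\lambda(x_i-o)\|+\lambda\ell+\|b-o-\lambda(x_{i+1}-o)\|\ge d(a,b),
$$
with equality at $\lambda=0$. The right derivative of the left-hand side at
$\lambda=0$ is therefore nonnegative. It equals
$\xi_i(x_i-o)+\ell-\xi_{i+1}(x_{i+1}-o)$.
\end{proof}

For the first and last pieces of $\sigma$, Lemma~\ref{l-radial} gives
\begin{align}
 \len(\sigma|_{[0,s_1]})&\ge d(p,x_1)=\|x_1-p_0\|\ge\xi_1(x_1-p_0),
 \label{e-first}\\
 \len(\sigma|_{[s_k,1]})&\ge d(x_k,q)=\|p_k-x_k\|\ge\xi_k(p_k-x_k).
 \notag
\end{align}
When these are added to the inequalities of Lemma~\ref{l-vertex}, the points
$x_i$ cancel:
$$
 \len(\sigma)\ge\sum_{i=1}^k\xi_i(p_i-p_{i-1})
 =\sum_{i=1}^k\|p_i-p_{i-1}\|=\len(\gamma).
$$
If the lengths are equal, then both inequalities in \eqref{e-first} are
equalities. The first says that $\sigma|_{[0,s_1]}$ is a shortest path, so it
traces the segment $[p,x_1]$. The second says that $x_1-p$ is a positive
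multiple of $p_1-p$. Thus $\sigma$ and $\gamma$ start in the same direction.
\end{proof}

\section{Uniqueness of geodesics}
\label{uniqueness}

\begin{theorem}
\label{t-direction}
Suppose that $X$ is simply connected, and let
$\gamma_0,\gamma_1\colon[0,1]\to X$ be geodesics from $p$ to~$q$. Then they
have the same length, and if it is positive, they start in the same direction.
\end{theorem}

Theorem~\ref{glob} follows. Indeed, a geodesic from $p$ to $q$ exists by the
Hopf--Rinow theorem. Two such geodesics have the same speed, which we may
assume positive. Let $[0,t]$ be the largest initial interval on which they
agree. If $t<1$, then Theorem~\ref{t-direction}, applied to their restrictions
to $[t,1]$, shows that they agree beyond~$t$. Hence $t=1$.

The proof of Theorem~\ref{t-direction} rests on the following fact.

\begin{lemma}
\label{l-continuum}
Let $K$ be a nonempty compact connected metric space. Let $T\colon K\to K$ and
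$E\colon K\to\R$ be continuous, with $E(Tx)<E(x)$ whenever $Tx\ne x$. Suppose
that every fixed point of $T$ is a local minimum of~$E$, not necessarily
strict. Then the set of fixed points is connected, and $E$ is constant on it.
\end{lemma}

\begin{proof}
The compact connected sets $T^j(K)$ decrease with $j$, so their intersection
$Z$ is nonempty, compact and connected. It contains all fixed points. Every
$z\in Z$ has a preimage in $Z$, because the sets $T^{-1}(z)\cap T^j(K)$ are
nonempty, compact and nested.

Let $M$ be the set where $E|_Z$ attains its maximum. Given $z\in M$, write
$z=Tw$ with $w\in Z$. Then $E(Tw)\ge E(w)$, so $z=w$ is a fixed point. It is
thus a local minimum of $E$, and so all points of $Z$ near $z$ belong to~$M$.
Hence $M$ is both open and closed in $Z$, that is, $M=Z$. In particular, $Z$
is exactly the set of fixed points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-direction}]
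By the Lebesgue number lemma, for every compact set $Q\subset X$ there is
$\rho(Q)>0$ such that any $x,y\in Q$ with $d(x,y)\le\rho(Q)$ are joined by a
unique shortest path. By uniqueness and the Arzel\`a--Ascoli theorem, this
path, taken with constant speed, depends continuously on $x$ and~$y$.

Connect $\gamma_0$ to $\gamma_1$ by a homotopy $\{\gamma_\tau\}$ with fixed
endpoints. We may assume that all the curves $\gamma_\tau$ are $C$-Lipschitz
for one constant~$C$. To arrange this, let $Q$ be the image of the homotopy
and cut $[0,1]$ into $N$ equal intervals. Take $N$ so large that on each
interval $\gamma_0$ and $\gamma_1$ are shortest paths and every $\gamma_\tau$
has diameter at most $\rho(Q)$. On each interval, replace $\gamma_\tau$ by the
constant speed shortest path with the same ends. This leaves $\gamma_0$ and
$\gamma_1$ unchanged, and $C=N\rho(Q)$ works.

Let $B$ be the closed ball of radius $C$ about~$p$. Choose $n\ge2$ so that
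$2C/n\le\rho(B)$ and so that $\gamma_0$ and $\gamma_1$ are shortest paths on
all intervals of length $2/n$. Consider the compact set
$$
 \Omega=\{(x_0,\dots,x_n):\ x_0=p,\ x_n=q,\
 d(x_{i-1},x_i)\le C/n\ \text{ for all } i\}\subset B^{n+1}.
$$
For $x\in\Omega$ put $E(x)=\sum_{i=1}^n d(x_{i-1},x_i)^2$. Let
$\sigma_x\colon[0,1]\to X$ be the curve which runs along the shortest path
from $x_{i-1}$ to $x_i$, with constant speed, on $[\frac{i-1}n,\frac in]$. It
is a broken line and depends continuously on~$x$.

For $0<i<n$, let $T_i$ move $x_i$ to the midpoint of the shortest path from
$x_{i-1}$ to $x_{i+1}$ and keep the other points in place. This is a
continuous map $\Omega\to\Omega$. We have
$$
 d(x_{i-1},x_i)^2+d(x_i,x_{i+1})^2\ge\tfrac12\,d(x_{i-1},x_{i+1})^2,
$$
with equality only if $x_i$ is that midpoint. So $T_i$ strictly decreases $E$
at every point that it moves. Hence $T=T_{n-1}\circ\dots\circ T_1$ strictly
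decreases $E$ at every point except the common fixed points of all the~$T_i$,
and these are exactly the fixed points of~$T$.

If $z$ is a fixed point, then each $z_i$, $0<i<n$, is the midpoint of its
neighbors. Thus $\sigma_z$ is a geodesic and $nE(z)=\len(\sigma_z)^2$. For $x$
near $z$, the Cauchy--Schwarz inequality and Theorem~\ref{t-minimum} give
$$
 nE(x)\ge\len(\sigma_x)^2\ge\len(\sigma_z)^2=nE(z)
$$
(this is trivial if $\sigma_z$ is constant). So every fixed point is a local
minimum of~$E$.

The sequences $z^\tau=(\gamma_\tau(i/n))_{i=0}^n$ form a path in~$\Omega$. Its
ends are fixed points, with $\sigma_{z^0}=\gamma_0$ and
$\sigma_{z^1}=\gamma_1$. Let $K$ be the connected component of $\Omega$
containing this path. The set $T(K)$ is connected and contains $z^0$, so
$T(K)\subset K$. By Lemma~\ref{l-continuum}, the fixed points in $K$ form a
connected set $Z$, and the geodesics $\sigma_z$, $z\in Z$, all have the same
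length. If this length is positive, then by the equality case of
Theorem~\ref{t-minimum} the direction in which $\sigma_z$ starts is locally
constant on $Z$, hence constant. Since $z^0,z^1\in Z$, the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB}
S.~B. Alexander and R.~L. Bishop,
\textit{The Hadamard--Cartan theorem in locally convex metric spaces},
Enseign. Math. (2) \textbf{36} (1990), 309--320.

\bibitem{Ballmann}
W.~Ballmann,
\textit{Singular spaces of non-positive curvature},
in: Sur les groupes hyperboliques d'apr\`es Mikhael Gromov,
Progr. Math. 83, Birkh\"auser, 1990, Chapter 10.

\bibitem{Birkhoff}
G.~D. Birkhoff,
\textit{Dynamical systems with two degrees of freedom},
Trans. Amer. Math. Soc. \textbf{18} (1917), 199--300.

\bibitem{BH}
M.~R. Bridson and A.~Haefliger,
\textit{Metric spaces of non-positive curvature},
Springer, 1999.

\bibitem{BI}
D.~Burago and S.~Ivanov,
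\textit{Polyhedral Finsler spaces with locally unique geodesics},
Adv. Math. \textbf{247} (2013), 343--355; arXiv:1210.5286.

\bibitem{HHP}
T.~Haettel, N.~Hoda and H.~Petyt,
\textit{$\ell^p$ metrics on cell complexes},
arXiv:2302.03801.

\bibitem{Hale}
J.~K. Hale,
\textit{Asymptotic behavior of dissipative systems},
Math. Surveys Monogr. 25, Amer. Math. Soc., 1988.

\bibitem{JT}
J.~Jost and L.~Todjihounde,
\textit{Harmonic nets in metric spaces},
arXiv:0708.2806.

\bibitem{Miesch}
B.~Miesch,
\textit{The Cartan--Hadamard theorem for metric spaces with local geodesic
bicombings},
Enseign. Math. \textbf{63} (2017), 233--247.

\bibitem{PS}
P.~Papasoglu and E.~Swenson,
\textit{Periodic geodesics in singular spaces},
arXiv:2207.02557.

\bibitem{PucciSerrin}
P.~Pucci and J.~Serrin,
\textit{A mountain pass theorem},
J. Differential Equations \textbf{60} (1985), 142--149.

\end{thebibliography}

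\end{document}
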